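\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Hypothesis}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of a bumpy metric theorem]{A short proof of the bumpy
metric theorem in the sense of Ma\~n\'e for non-convex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aslani and Bernard on periodic orbits
of Ma\~n\'e generic non-convex Hamiltonians. The normal form and the control
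theory of the original proof are replaced by the choice of a potential which
maximizes a dimension.
\end{abstract}

\maketitle

\section{Introduction}

Following Ma\~n\'e \cite{M}, we fix a smooth Hamiltonian $H:T^*M\to\R$, where
$M$ has dimension $d+1$, and perturb it only by adding potentials
$u\in C^\infty(M)$. A property holds \emph{for generic $u$} if it holds outside
a meagre subset of $C^\infty(M)$ or, equivalently, outside an $F_\sigma$ with
empty interior. We are concerned with the generic properties of the periodic
orbits of $H+u$ on the zero energy level.

The models for such results are the theorem of Robinson \cite{R}, in which all
Hamiltonian perturbations are allowed, and the bumpy metric theorem of Abraham
and Anosov \cite{Ab,An}. Perturbations of convex Hamiltonians by potentials were
studied by Oliveira \cite{O} for $d=1$, and by Rifford and Ruggiero \cite{RR} for
all $d$, with ideas of Contreras \cite{C} and a normal form corrected in
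\cite{AB1}. Aslani and Bernard \cite{AB2} identified the orbits to which these
methods apply, and removed the convexity assumption. Bernard \cite{B} then
treated the remaining orbits of convex systems, relying on \cite{AB2} for the
others. The four theorems below are those of \cite{AB2}. Our purpose is to prove
them more simply.

\begin{definition}
The Hamiltonian $H$ is \emph{fiberwise isoenergetically non-degenerate} at $x$ if
$\partial_pH(x)\neq0$ and the quadratic form $\partial^2_{pp}H(x)$ is
non-degenerate on $\ker\partial_pH(x)$. We write $\Sigma_H\subset T^*M$ for the
set where this fails.
\end{definition}

The set $\Sigma_H$ is closed, and $\Sigma_{H+u}=\Sigma_H$ for every potential $u$.

Let $\theta(t)=(Q(t),P(t))$ be a non-constant periodic orbit of the Hamiltonian
vector field $X_H$, with minimal period $T$. A time $t_0$ is \emph{neat} if
$\dot Q(t_0)\ne0$ and $Q(t)\neq Q(t_0)$ for $t\notin t_0+T\Z$. The quotient
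$$
E_t:=\ker dH(\theta(t))\,/\,\R X_H(\theta(t))
$$
is a symplectic space of dimension $2d$. It is canonically isomorphic to the
tangent space at $\theta(t)$ of any Poincar\'e section in the energy level. The
linearized flow induces symplectic maps $E_0\to E_t$. For $t=T$ we get the
differential of the return map in the energy level, whose matrix in a symplectic
basis of $E_0$ is denoted by $L(\theta,H)\in Sp(2d)$. Its conjugacy class depends
neither on the basis nor on the origin of time. The orbit is
\emph{non-degenerate} when $L(\theta,H)$ has no eigenvalue $1$.

Let $C^\infty_\theta(M)$ be the space of \emph{admissible} potentials, those $u$
for which $u$ and $du$ vanish along $Q$. For such $u$, the curve $\theta$ is an
orbit of $H+u$, with the same energy and the same spaces $E_t$. The first
statement is the perturbation lemma.

\begin{theorem}\label{thm-pert}
Suppose that $\theta$ has a neat time $t_0$ with $\theta(t_0)\notin\Sigma_H$. Fix
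any origin of time and any symplectic basis of $E_0$. Then
$$
C^\infty_\theta(M)\ni u\longmapsto L(\theta,H+u)\in Sp(2d)
$$
sends every non-empty open set to a set with non-empty interior.
\end{theorem}

It is proved in Section \ref{sec-pert}, after two computations made in
Section \ref{sec-var}. In Section \ref{sec-pt} we deduce the following.

\begin{theorem}\label{thm-g1}
Let $\Upsilon\subset Sp(2d)$ be meagre and invariant under conjugacy. For generic
$u$, zero is a regular value of $H+u$, and every zero energy periodic orbit
$\theta$ of $H+u$ having a neat time $t_0$ with $\theta(t_0)\notin\Sigma_H$ is
non-degenerate and satisfies $L(\theta,H+u)\notin\Upsilon$.
\end{theorem}

In particular $\Upsilon$ can be any invariant $F_\sigma$ with empty interior. The
condition on $\theta(t_0)$ can be dropped when $\Sigma_H$ is small in the
following sense.

\begin{hyp}\label{hyp}
The set $\Sigma\subset T^*M$ can be covered by countably many smooth
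submanifolds, each of positive codimension and transverse to the fibers.
\end{hyp}

\begin{theorem}\label{thm-g2}
Let $\Sigma$ satisfy Hypothesis \ref{hyp}. For generic $u$, if $\theta$ is any
orbit of $H+u$ and $\partial_pH(\theta(t_0))\neq0$, then every neighborhood of
$t_0$ contains a time $t$ with $\theta(t)\notin\Sigma$.
\end{theorem}

This is proved in Section \ref{sec-o}, and leads to the main result.

\begin{theorem}\label{thm-main}
Suppose that $\Sigma_H$ satisfies Hypothesis \ref{hyp}, and let
$\Upsilon\subset Sp(2d)$ be meagre and invariant under conjugacy. For generic $u$,
zero is a regular value of $H+u$, and every zero energy periodic orbit $\theta$
of $H+u$ having a neat time is non-degenerate and satisfies
$L(\theta,H+u)\notin\Upsilon$.
\end{theorem}

The main simplification concerns Theorem \ref{thm-pert}. In \cite{AB2}, as in
\cite{RR}, the Hamiltonian is first put in a normal form along an orbit segment,
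by a sequence of fibered symplectic changes of coordinates. A controllability
criterion is then checked by computing iterated brackets, for curvature matrices
outside an algebraic set. We need none of these steps. To first order, admissible
potentials act on the return map by shears, which are attached to the times of
the segment. We choose the potential, and an initial part of the segment, so that
the span of these shears has the largest possible dimension. A later perturbation
cannot enlarge the span, and differentiating this fact once shows that the span
is the whole symplectic Lie algebra. The three other generic statements that we
need (regular level, non-degenerate orbits, orbits leaving $\Sigma$) all come
from one transversality lemma, without approximation of Dirac masses.

Several ingredients are borrowed. Maximizing a dimension is the device of
Krener's accessibility theorem \cite{K}, and Proposition \ref{prop-span} is in
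the spirit of the results of Sontag \cite{S} and Coron \cite{Co} on generic
controls with controllable linearization. Potentials which are powers of a
transverse linear form appear in the work of Carballo and Miranda \cite{CM} on
higher jets, modelled on that of Klingenberg and Takens \cite{KT}. The curve
$V_u(t)$ below is the Jacobi curve of \cite{AG}. The separate treatment of
degenerate and non-degenerate orbits goes back to \cite{An}, and we organize it
as in \cite{AB2}, without induction on the period. Section \ref{sec-o} keeps the
dimension count of \cite{AB2}, but applies it to jets, in the manner of Thom's
transversality theorem. No result of these papers is used in the proofs, which
rest on basic calculus and on the theorems of Baire and Sard.

\medskip
\textit{Notations.}
Manifolds are second countable and without boundary, and $C^\infty(M)$ has its
usual topology of separable Fr\'echet space. We write $q=(q_1,\hat q)$ and
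$p=(p_1,\hat p)$ in $\R\times\R^d$ for local coordinates, $\omega=dp\wedge dq$,
and $X_H=(\partial_pH,-\partial_qH)$. The flow of $H+u$, which need not be
complete, is $\varphi^t_u$. The symbol $\partial_\eps$ is the derivative at
$\eps=0$, and $\partial_uF\cdot v:=\partial_\eps F(u+\eps v)$. If $e$ is a vector
of a symplectic space $(E,\omega)$, we set
$$
N(e):=\omega(e,\cdot)\,e\in\spa(E).
$$
Then $A^{-1}N(e)A=N(A^{-1}e)$ for symplectic $A$. \emph{The maps $N(e)$ span
$\spa(E)$.} Indeed, $A\mapsto\omega(A\,\cdot,\cdot)$ identifies $\spa(E)$ with the
quadratic forms on $E$, and sends $N(e)$ to the square of the linear form
$\omega(e,\cdot)$. The statements about return maps are trivial if $d=0$, so we
assume $d\geq1$ when proving them.

\section{First variation along a neat orbit segment}\label{sec-var}

Let $\theta$ be a periodic orbit of $H$, with minimal period $T$ and with a neat
time $t_0\in[0,T[$.

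\begin{lemma}\label{lem-box}
There is a chart of $M$ with image $J\times B$, where $J\ni t_0$ is an open
interval and $B\subset\R^d$ is a ball centered at $0$, such that $Q(t)=(t,0)$ for
$t\in J$, and $Q(t)$ is outside the domain of the chart for $t\notin J+T\Z$. In
particular, all times of $J$ are neat.
\end{lemma}

\begin{proof}
Since $\dot Q(t_0)\ne0$, there is a chart in which $Q(t)=(t,0)$ for $t$ in an open
interval $J_0\ni t_0$. The compact set $Q(\R\setminus(J_0+T\Z))$ does not contain
$Q(t_0)$, so it misses a small box $J\times B$ with $J\subset J_0$.
\end{proof}

Assume now that $\theta(t_0)\notin\Sigma_H$, and fix an open interval
$I\subset J\cap\,]0,T[$ such that $\theta(I)$ misses $\Sigma_H$. For $t\in I$ we
have $\partial_pH(\theta(t))=\dot Q(t)=(1,0)$, so the matrix
$$
D(t):=\partial^2_{\hat p\hat p}H(\theta(t))
$$
is invertible. For $a\in\R^d$, let $\bar a(t)$ be the tangent vector at
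$\theta(t)$ with components $\delta q=0$, $\delta p=(0,a)$. It lies in $\ker dH$,
and $\omega(\bar a(t),\delta x)=a\cdot\delta\hat q$ for every tangent vector
$\delta x$.

For admissible $u$, let $Y_u(t):E_0\to E_t$ be the map induced by
$\Phi_u(t):=d\varphi_u^t(\theta(0))$, so that $L(\theta,H+u)$ is the matrix of
$Y_u(T)$. For $t\in I$, we carry the class of $\bar a(t)$ back to $E_0$:
$$
e^u_a(t):=Y_u(t)^{-1}[\bar a(t)],\qquad V_u(t):=\{e_a^u(t):a\in\R^d\}.
$$
The space $V_u(t)\subset E_0$ is isotropic. The invertibility of $D$ is used only
in the next lemma.

\begin{lemma}\label{lem-twist}
Let $u$ be admissible and $s\in I$. If $t>s$ is close enough to $s$, then the
bilinear form $(a,b)\mapsto\omega(e_a^u(s),e_b^u(t))$ is non-degenerate, and
$E_0=V_u(s)\oplus V_u(t)$.
\end{lemma}

\begin{proof}
Let $\delta x(t)$ solve the linearized equation of $H+u$ along $\theta$, with
$\delta x(s)=\bar a(s)$. As $\delta q(s)=0$, the derivative of $\delta\hat q$ at
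time $s$ is $D(s)a$. Hence
$$
\omega\big(e_b^u(t),e_a^u(s)\big)=\omega\big(\bar b(t),\delta x(t)\big)
=(t-s)\,b\cdot D(s)a+O\big((t-s)^2|a||b|\big),
$$
which proves the first claim. If $e_a^u(s)+e_b^u(t)=0$, then pairing with the
isotropic spaces $V_u(t)$ and $V_u(s)$ gives $a=b=0$. Since $\dim E_0=2d$, the
second claim follows.
\end{proof}

Fix $\chi\in C^\infty_c(B)$ equal to $1$ near $0$. For $\beta\in C^\infty_c(I)$
and $a\in\R^d$, define
$$
w_{\beta,a}:=-\beta(q_1)\chi(\hat q)\,(a\cdot\hat q),\qquad
v_{\beta,a}:=-\tfrac12\beta(q_1)\chi(\hat q)\,(a\cdot\hat q)^2,
$$
extended by zero to $M$. By Lemma \ref{lem-box}, these potentials vanish near
$Q(t)$ when $t\in[0,T]$ is outside the support of $\beta$. The potential
$v_{\beta,a}$ is admissible. In the following formulas, the integrands are zero
outside $I$.

\begin{lemma}\label{lem-var}
Let $w=w_{\beta,a}$ and $v=v_{\beta,a}$. The vector
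$\partial_\eps\varphi^T_{\eps w}(\theta(0))$ lies in $\ker dH$, and its class in
$E_0$ is
\begin{equation}\label{eq-w}
Y_0(T)\int_0^T\beta(r)\,e_a^0(r)\,dr.
\end{equation}
For admissible $u$ and $t\in[0,T]$, we have
\begin{equation}\label{eq-v}
Y_u(t)^{-1}\,\partial_\eps Y_{u+\eps v}(t)=\int_0^t\beta(r)\,N(e_a^u(r))\,dr.
\end{equation}
\end{lemma}

\begin{proof}
At the point $\theta(r)$, $r\in I$, we have $X_w=\beta(r)\bar a(r)$, $X_v=0$, and
$$
dX_v\cdot\delta x=\beta(r)\,(a\cdot\delta\hat q)\,\bar a(r)
=\beta(r)N(\bar a(r))\,\delta x.
$$
Both vector fields vanish near the rest of the orbit. Variation of constants gives
\begin{align*}
\partial_\eps\varphi^T_{\eps w}(\theta(0))
&=\Phi_0(T)\int_0^T\beta(r)\,\Phi_0(r)^{-1}\bar a(r)\,dr,\\
\partial_\eps\Phi_{u+\eps v}(t)
&=\Phi_u(t)\int_0^t\beta(r)\,N\big(\Phi_u(r)^{-1}\bar a(r)\big)\,dr.
\end{align*}
The linearized flows preserve $\ker dH$, which is the $\omega$-orthogonal of
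$X_H$. For $e\in\ker dH$, the map $N(e)$ preserves $\ker dH$, kills $X_H$, and
induces $N([e])$ on the quotient. So both formulas descend to the quotient.
\end{proof}

\section{Perturbing the return map}\label{sec-pert}

We keep the notations of Section \ref{sec-var}. Theorem \ref{thm-pert} is a
consequence of the following statement.

\begin{proposition}\label{prop-span}
Every non-empty open set $U\subset C^\infty_\theta(M)$ contains a potential $u$
such that the maps $N(e)$, for $e\in V_u(t)$ and $t\in I$, span $\spa(E_0)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-pert}]
Take $u\in U$ as in the proposition. A linear form on $\spa(E_0)$ which vanishes
on all the integrals $\int_I\beta(r)N(e_a^u(r))\,dr$ vanishes on each
$N(e_a^u(r))$, hence is zero. So these integrals span $\spa(E_0)$. By
\eqref{eq-v}, finitely many potentials $v_{\beta,a}$ span a space $\cE$ such that
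$\cE\ni v\mapsto L(\theta,H+u+v)$ is a submersion at $0$. Therefore the image of
$U$ contains a neighborhood of $L(\theta,H+u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-span}]
For $\tau\in I$, set
$$
W_u(\tau):=\operatorname{span}\{N(e):\ e\in V_u(t),\ t\in I,\ t\leq\tau\}
\subset\spa(E_0).
$$
Choose $(u,\tau)\in U\times I$ for which $W:=W_u(\tau)$ has maximal dimension.
Let $\lambda$ be a linear form on $\spa(E_0)$ which vanishes on $W$, and let $g$
be the symmetric bilinear form on $E_0$ such that $g(e,e)=\lambda(N(e))$. It is
enough to prove that $g=0$, because then $\lambda=0$, and so $W=\spa(E_0)$.

Using Lemma \ref{lem-twist}, fix $s,t\in I$ such that $\tau<s<t$ and such that
the conclusions of that lemma hold. By maximality $W_u(t)=W$, so $g$ vanishes on
$V_u(s)\times V_u(s)$ and on $V_u(t)\times V_u(t)$. It remains to show that it
vanishes on $V_u(s)\times V_u(t)$.

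Let $a,b\in\R^d$, let $\beta\in C^\infty_c(]\tau,t[)$, and put $v=v_{\beta,a}$.
Since $Y_{u+\eps v}=Y_u$ on $[0,\tau]$, the space $W_{u+\eps v}(t)$ contains $W$.
For small $|\eps|$ we have $u+\eps v\in U$, so $W_{u+\eps v}(t)=W$ by maximality.
Thus
\begin{equation}\label{eq-null}
g\big(e_b^{u+\eps v}(t),\,e_b^{u+\eps v}(t)\big)=0\qquad\text{for small }|\eps|.
\end{equation}
Differentiating $e_b^{u+\eps v}(t)=Y_{u+\eps v}(t)^{-1}[\bar b(t)]$ with the help
of \eqref{eq-v}, we find
$$
\partial_\eps e_b^{u+\eps v}(t)
=-\int_\tau^t\beta(r)\,\omega\big(e_a^u(r),e_b^u(t)\big)\,e_a^u(r)\,dr.
$$
The derivative of \eqref{eq-null} at $\eps=0$ therefore gives
$$
\int_\tau^t\beta(r)\,\omega\big(e_a^u(r),e_b^u(t)\big)\,
g\big(e_a^u(r),e_b^u(t)\big)\,dr=0.
$$
As $\beta$ is arbitrary, we obtain in particular
$$
\omega\big(e_a^u(s),e_b^u(t)\big)\cdot g\big(e_a^u(s),e_b^u(t)\big)=0
\qquad\text{for all }a,b\in\R^d.
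$$
This is a product of two polynomials in $(a,b)$, and the first is not zero by
Lemma \ref{lem-twist}. So the second is zero. Since $E_0=V_u(s)\oplus V_u(t)$, we
conclude that $g=0$.
\end{proof}

\section{Transversality with a potential as parameter}\label{sec-pt}

This section contains the proof of Theorem \ref{thm-g1}. We use Sard's theorem in
its usual parametric form \cite[Chapter 2, \S3]{GP}: if $Z$ and $S$ are finite
dimensional manifolds and $G:Z\times S\to\R^m$ is a smooth submersion, then $0$
is a regular value of $G(\cdot,v)$ for almost every $v\in S$.

Let $Z$ be a finite dimensional manifold and let
$\Omega\subset Z\times C^\infty(M)$ be open. We call $F:\Omega\to\R^m$
\emph{smooth} if it is smooth whenever $u$ is restricted to a finite dimensional
affine subspace, and if $F$, $\partial_zF$ and $\partial_uF\cdot v$, for each
fixed $v$, are continuous on $\Omega$. The maps considered below have this
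property, by the standard results on the dependence of flows and implicit
functions on parameters. We recall that every open cover of a subset of
$Z\times C^\infty(M)$ has a countable subcover.

\begin{lemma}\label{lem-sard}
If $F:\Omega\to\R^m$ is smooth and $\partial_uF$ is onto at every point, then $0$
is a regular value of $F(\cdot,u)$ for generic $u$.
\end{lemma}

\begin{proof}
Let $(z_0,u_0)\in\Omega$. There is a finite dimensional space
$\cE\subset C^\infty(M)$ on which $\partial_uF$ is onto at $(z_0,u_0)$, hence at
every point of an open neighborhood $O\times U\subset\Omega$. Let $K\subset O$ be
a compact neighborhood of $z_0$. The set $C$ of those $u\in U$ for which
$F(\cdot,u)$ has a critical zero in $K$ is closed in $U$. For each $u\in U$,
Sard's theorem applied to $G(z,v)=F(z,u+v)$ shows that $u+v\notin C$ for almost
every small $v\in\cE$. So $C$ is nowhere dense. Countably many of the sets
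$K\times U$ cover $\Omega$, and the lemma follows.
\end{proof}

The lemma applies to $F(x,u)=(H+u)(x)$, because $\partial_uF\cdot1=1$. So the zero
level is regular for generic $u$.

Let $\cP\subset\,]0,\infty[\,\times T^*M\times C^\infty(M)$ be the set of triples
$(T,x,u)$ such that $x\notin\Sigma_H$, $(H+u)(x)=0$, and the orbit
$t\mapsto\varphi_u^t(x)$ is periodic, with minimal period $T$ and with $0$ as a
neat time. After a shift of time, every orbit considered in Theorem \ref{thm-g1}
is the orbit of such a triple. Let $\Pi(T,x,u):=u$. By taking countable
subcovers, the theorem is reduced to the next two propositions.

\begin{proposition}\label{prop-deg}
Every triple of $\cP$ has a neighborhood in $\cP$ in which the triples with a
degenerate orbit form a set with meagre image under $\Pi$.
\end{proposition}

\begin{proposition}\label{prop-ups}
Every triple of $\cP$ with a non-degenerate orbit has a neighborhood in $\cP$ in
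which the triples with $L\in\Upsilon$ form a set with meagre image under $\Pi$.
\end{proposition}

Both proofs use the same return map. Fix $(T_0,x_0,u_0)\in\cP$. Replacing $H$ by
$H+u_0$, we assume that $u_0=0$, and we use the notations of Section
\ref{sec-var} for the orbit of $x_0$, with $t_0=0$. Since
$\partial_{p_1}H(x_0)=1$, the functions $y=(\hat q,\hat p)$ are symplectic
coordinates near $x_0$ on the section
$$
S_u:=\{q_1=0,\ H+u=0\}
$$
for all $u$ near $0$. Let $y_0$ be the coordinate of $x_0$. Following the flow of
$H+u$ from $S_u$ until the unique time close to $T_0$ at which it is back on
$S_u$, we define a smooth map $\psi(y,u)\in\R^{2d}$ on an open neighborhood
$\Omega$ of $(y_0,0)$. However small $\Omega$ is, the orbit of a triple
$(T,x,u)\in\cP$ close enough to $(T_0,x_0,0)$ crosses $S_u$ at a point $y$ with
$(y,u)\in\Omega$ and with return time $T$. Then $\psi(y,u)=y$, and
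$\partial_y\psi(y,u)$ is the matrix $L$ of this orbit, based at the crossing
point. We say that $(y,u)$ \emph{represents} the triple.

\begin{proof}[Proof of Proposition \ref{prop-deg}]
The potentials $w_{\beta,a}$ vanish near $Q(0)$, so they do not change the section
near $x_0$. The variation of the return time only contributes a multiple of
$X_H$. Hence $\partial_u\psi(y_0,0)\cdot w_{\beta,a}$ is the vector
\eqref{eq-w}, where $E_0$ is identified with $T_{x_0}S_0\simeq\R^{2d}$. A linear
form which vanishes on all the integrals $\int_I\beta(r)e_a^0(r)\,dr$ vanishes on
all the spaces $V_0(r)$, so it is zero by Lemma \ref{lem-twist}. Thus
$\partial_u\psi$ is onto at $(y_0,0)$, and on all of $\Omega$ after shrinking it.
Lemma \ref{lem-sard}, applied to $F(y,u)=\psi(y,u)-y$, says that for generic $u$
all the fixed points of $\psi(\cdot,u)$ are non-degenerate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ups}]
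By the implicit function theorem with a continuous parameter, we can shrink
$\Omega$ so that the solutions of $\psi(y,u)=y$ form the graph of a continuous
map $y(u)$, defined on an open set $U\ni0$. The map
$$
\Lambda:U\to Sp(2d),\qquad \Lambda(u):=\partial_y\psi(y(u),u)
$$
is continuous. Let $U'$ be the set of $u\in U$ such that $(y(u),u)$ represents a
triple of $\cP$. We must show that $U'\cap\Lambda^{-1}(\Upsilon)$ is meagre. It
suffices to show that $U'\cap\Lambda^{-1}(C)$ is nowhere dense when
$C\subset Sp(2d)$ is closed and nowhere dense.

Suppose that this set is dense in a non-empty open set $U_1\subset U$. Then
$\Lambda(U_1)\subset C$ by continuity, and there exists $u_1\in U_1\cap U'$. Let
$\theta_1$ be the orbit of $H+u_1$ starting from the point $y(u_1)$ of $S_{u_1}$.
It satisfies the hypothesis of Theorem \ref{thm-pert}. For small
$v\in C^\infty_{\theta_1}(M)$, it is still a zero energy orbit of $H+u_1+v$.
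Hence $y(u_1+v)=y(u_1)$, and
$$
\Lambda(u_1+v)=L(\theta_1,H+u_1+v)
$$
in a basis which is independent of $v$, because $dv$ vanishes at the base point.
By Theorem \ref{thm-pert}, $\Lambda(U_1)$ has non-empty interior. This
contradicts $\Lambda(U_1)\subset C$.
\end{proof}

\section{Orbits contained in a hypersurface}\label{sec-o}

Theorem \ref{thm-g2} reduces to the following local statement.

\begin{lemma}\label{lem-jet}
Let $O\subset T^*M$ be an open set lying above a chart of $M$, and let
$f:O\to\R$ be smooth. Assume that $\partial_pf$ and $\partial_pH$ vanish nowhere
on $O$. For generic $u$, no orbit of $H+u$ stays in $f^{-1}(0)$ during an open
interval of time.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-g2}]
Near each of its points, a submanifold of positive codimension transverse to the
fibers lies in the zero set of a function $f$ with $\partial_pf\neq0$. So
$\Sigma\cap\{\partial_pH\neq0\}$ is covered by countably many compact sets
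$K_j\subset f_j^{-1}(0)$, where each $f_j:O_j\to\R$ is as in the lemma. Suppose
that $\partial_pH(\theta(t_0))\ne0$ and that $\theta(t)\in\Sigma$ for all $t$ near
$t_0$. The closed sets $\theta^{-1}(K_j)$ cover a neighborhood of $t_0$, so one of
them contains an open interval, by Baire's theorem. The lemma excludes this for
generic $u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-jet}]
Let $F_k(x,u):=(X_{H+u}^kf)(x)$ be the $k$-th derivative of $f$ along the vector
field
$$
X_{H+u}=\partial_pH\cdot\partial_q-(\partial_qH+\partial_qu)\cdot\partial_p.
$$
For $k\geq1$ and $x=(q,p)$, we have
$$
F_k(x,u)=-d^ku(q)\,[\partial_pf(x),\partial_pH(x),\dots,\partial_pH(x)]+R_k,
$$
where $R_k$ is a smooth function of $x$ and of the derivatives of $u$ at $q$ of
order less than $k$. This is clear for $k=1$. It follows for all $k$ by induction,
since in $X_{H+u}F_k$ derivatives of order $k+1$ arise only when
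$\partial_pH\cdot\partial_q$ falls on $d^ku$.

Given $x=(q,p)\in O$, choose a linear form $\ell$ on $\R^{d+1}$ which vanishes
neither on $\partial_pf(x)$ nor on $\partial_pH(x)$. Let $v_k$ be a potential
equal to $\ell(\cdot-q)^k$ near $q$. Then $\partial_uF_j(x,u)\cdot v_k=0$ for
$j<k$, while
$$
\partial_uF_k(x,u)\cdot v_k
=-k!\;\ell(\partial_pf(x))\;\ell(\partial_pH(x))^{k-1}\neq0.
$$
Hence $F:=(F_1,\dots,F_{2d+3})$ satisfies the hypothesis of Lemma \ref{lem-sard}
on $O\times C^\infty(M)$. For generic $u$, zero is a regular value of
$F(\cdot,u)$. As $\dim O=2d+2$, this means that $F(\cdot,u)$ has no zero. But it
would vanish along any orbit segment contained in $f^{-1}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
A generic $u$ satisfies the conclusions of Theorem \ref{thm-g1} and those of
Theorem \ref{thm-g2} for $\Sigma=\Sigma_H$. Let $\theta$ be a zero energy periodic
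orbit of $H+u$ with a neat time $t_0$. Then
$\partial_pH(\theta(t_0))=\dot Q(t_0)\neq0$, so there are times $t$ arbitrarily
close to $t_0$ with $\theta(t)\notin\Sigma_H$. Those which are close enough to
$t_0$ are neat by Lemma \ref{lem-box}, and Theorem \ref{thm-g1} applies to
$\theta$.
\end{proof}

\end{document}
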